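\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\fie}{\varphi}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\begin{document}

\title[Families of tori over tori and twistor rank]{Families of complex tori over tori and the twistor rank of flat Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much the fibres can vary in a family of complex tori parametrized by a complex torus. We prove that the largest dimension of a holomorphic image of a torus in the Grassmannian $Gr(k,N)$ is exactly $N-1$. It follows that a compact Hermitian $n$-fold with flat Levi-Civita connection has twistor rank at most $2n/3-1$ if $n\geq 3$, whereas the previously known bound was $n-O(\sqrt n)$. For $n\geq 5$ every rank up to $n/2$ occurs.
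\end{abstract}

\maketitle

\section{Introduction}

A basic problem of complex geometry is to describe the complex structures carried by a given differentiable manifold. Even for a real torus the answer is far from being known.

The translation invariant structures are described by linear algebra. If $\La$ is a lattice of rank $2d$, they correspond to the $d$-dimensional subspaces $S\subset\La\otimes\C$ with $S\cap\bar S=0$. Blanchard, Calabi and Sommese (\cite{bla56}, \cite{cal58}, \cite{som75}, see also \cite{cat04}) obtained non K\"ahler structures by letting $S$ depend holomorphically on a point of a compact base. When the base is a complex torus, the total space is again diffeomorphic to a torus.

This construction has an intrinsic meaning in Hermitian geometry. Let $Z_m=SO(2m)/U(m)$ be the space of orthogonal complex structures on an oriented Euclidean space of dimension $2m$. An orthogonal complex structure on a flat torus of real dimension $2n$ defines a holomorphic map from the torus to $Z_n$. The generic rank of this map is called the {\bf twistor rank}, and it vanishes precisely in the K\"ahler case. After the examples of Borisov, Salamon and Viaclovsky \cite{bsv}, and the solution of the case $n=3$ by Khan, Yang and Zheng \cite{kyz}, the following classification was obtained by Wang, Yau and Zheng (the precise form is recalled in Theorem \ref{wyz}).

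\medskip
{\bf Theorem 1 of \cite{wyz}.} {\em A non K\"ahler compact Hermitian manifold of dimension $n\geq3$ with flat Levi-Civita connection is finitely covered by a family of flat tori over an abelian variety $B$. The dimension of $B$ is the twistor rank $r$, the family is given by a map $B\to Z_{n-r}$ of generic rank $r$, and}
$$2r\leq (n-r)(n-r-1).$$

The classification leaves open which ranks $r$ occur. The above inequality says only that $\dim B\leq\dim Z_{n-r}$, and it allows $r$ to be as large as $n-O(\sqrt n)$. It is shown in \cite{wyz} that it is not sufficient, since $(n,r)=(10,6)$ does not occur. The reason is that an abelian variety cannot map onto a smooth six dimensional quadric (cf. \cite{hm01}, \cite{dhp}).

We shall see that abelian varieties are in fact very far from filling up these spaces. Our first result is the following.

\medskip
{\bf Theorem \ref{grass}.} {\em Let $0<k<N$. The image of a holomorphic map from a compact complex torus to $Gr(k,N)$ has dimension at most $N-1$. This bound is attained for all $k$ and $N$.}
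\medskip

For period maps we gain two more dimensions.

\medskip
{\bf Theorem \ref{variation}.} {\em Consider a holomorphic family of $d$-dimensional complex tori over a compact complex torus, with trivial monodromy. If its period map is not constant, then it has rank at most $2d-3$.}
\medskip

Combining this with an explicit construction we obtain the

\medskip
{\bf Main Theorem \ref{main}.} {\em Let $X$ be a compact Hermitian manifold of dimension $n\geq3$ with flat Levi-Civita connection. Then its twistor rank $r$ satisfies}
$$r\leq \frac{2n}{3}-1 .$$
{\em Conversely, for $n\geq5$ every integer $r$ with $1\leq r\leq n/2$ is the twistor rank of an orthogonal complex structure on some flat torus of real dimension $2n$.}
\medskip

Thus the largest rank which is possible with fibres of dimension $m\geq 3$ lies between $m$ and $2m-3$: it grows linearly with $m$, and not quadratically.

The starting point of the proof goes back to Tango \cite{tan74}, who showed that a morphism $\PP^n\to Gr(k,N)$ is constant for $n\geq N$. A non constant morphism produces two effective cycles of small codimension whose product is zero, and there are no such cycles on $\PP^n$. This argument was developed, under the name of effective good divisibility, in \cite{no22} and \cite{mos24}. Together with Barth's theorem \cite{bar68} on intersections in simple tori, it gives our upper bounds for {\em simple} abelian varieties. It gives nothing for a product of elliptic curves, which contains disjoint divisors.

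To treat all abelian varieties we use the fact that disjoint subvarieties are always accounted for by a quotient $A/K$ (cf. \cite{ran81}, \cite{deb95}). The new point is Lemma \ref{split}: the codimension of Tango's cycles is divided between $A/K$ and $K$ in a way which permits an induction on the dimension.

Our answer to the question of \cite{wyz} is not complete. It gives the full list of ranks for $n\leq 8$ and for $n=10$, and in every dimension for the structures commuting with a constant one (Proposition \ref{commuting}). We do not decide whether the ranks with $n/2<r\leq 2n/3-1$ occur.

\section{Families of tori over a torus: generalities}

We work over $\C$. By $\PP(V)$ we denote the space of lines in $V$, and by $Gr(k,V)$ the space of $k$-dimensional subspaces. The {\em rank} of a holomorphic map is its generic rank. For a map from a compact manifold to a projective variety this is the dimension of the image.

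Let $\La$ be a lattice of rank $2d$, and set
$$\sD_d:=\{S\in Gr(d,\La\otimes\C)\ |\ S\cap\bar S=0\}.$$
A point $S\in\sD_d$ determines the complex torus $(\La\otimes\C)/(S+\La)$.

\begin{df}
Let $f:X\to Y$ be a proper holomorphic submersion whose fibres are complex tori of dimension $d$. Assume that the monodromy on the first homology group $\La$ of the fibre is trivial. The {\bf period map} $\fie:Y\to\sD_d$ sends $y$ to the subspace of $\La\otimes\C$ annihilated by the holomorphic $1$-forms of the fibre over $y$.
\end{df}

The period map is holomorphic. Conversely, a holomorphic map $Y\to\sD_d$ defines such a family, whose total space is diffeomorphic to $Y\times(\La\otimes\R)/\La$.

The next standard lemma reduces our problems to algebraic geometry.

\begin{lem}\label{reduction}
Let $Y$ be a compact complex torus and let $\fie:Y\to Gr(k,V)$ be holomorphic. Then $\fie$ factors through a finite morphism $A\to Gr(k,V)$, where $A$ is an abelian variety which is a quotient of $Y$. In particular $\fie$ has rank $\dim A$.
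\end{lem}

\begin{proof}
Let $\omega$ be a K\"ahler form in the class of the Pl\"ucker bundle. The average of $\fie^*\omega$ over all translations is a constant semipositive form with integral periods. Hence its kernel is the Lie algebra of a complex subtorus $K$. All the translates of $\fie^*\omega$ are semipositive, so $\fie^*\omega$ itself vanishes on $\Lie K$. Therefore $\fie$ factors through $A:=Y/K$. The pull back of the Pl\"ucker bundle to $A$ has positive definite Chern class, hence is ample. Thus $A$ is an abelian variety and the induced morphism is finite.
\end{proof}

Let now $F$ be an oriented Euclidean space of dimension $2m$, and extend the scalar product bilinearly to $F\otimes\C$. Sending a complex structure to its $(-i)$-eigenspace identifies $Z_m$ with one of the two components of the variety of $m$-dimensional isotropic subspaces of $F\otimes\C$. The two components are exchanged by a reflection. An isotropic subspace contains no nonzero real vector, so that
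\begin{equation}\label{inclusion}
S\cap \bar S=0\qquad\text{for all } S\in Z_m .
\end{equation}

We shall use the classification in the following form.

\begin{teo}[\cite{wyz}, Theorem 1 and Section 2]\label{wyz}
Let $X$ be a non K\"ahler compact Hermitian manifold of dimension $n\geq3$ with flat Levi-Civita connection. Let $r$ be its twistor rank and set $m:=n-r$. Then a finite unramified cover of $X$ is a flat torus $(H\oplus F)/\Gamma$, the sum being orthogonal and $\dim_\R F=2m$, with the following properties.

1) $\Gamma\cap F$ is a lattice in $F$. The quotient $B$ of $H$ by the projection of $\Gamma$ is an abelian variety of dimension $r$ for a constant orthogonal complex structure $J_0$.

2) The complex structure at a point lying over $x\in B$ is $J_x=J_0\oplus\fie(x)$, where $\fie:B\to Z_m$ is holomorphic of rank $r$.

Conversely, let $B$ be an abelian variety of dimension $r>0$ and let $\fie:B\to Z_m$ be holomorphic of rank $r$. Then the formula in 2) defines an orthogonal complex structure of twistor rank $r$ on a flat torus of real dimension $2(m+r)$.
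\end{teo}

\section{Incidence varieties and the basic estimate}

Throughout this section $A$ is an abelian variety. We identify the tangent spaces of its subvarieties with subspaces of $\Lie A$. Recall that $A$ has only countably many abelian subvarieties, since each one is determined by a sublattice of $H_1(A,\mathbb Z)$.

The first lemma belongs to the known theory of nondegenerate subvarieties (cf. \cite{ran81}, \cite{deb95}). We include a proof of the form that we need.

\begin{lem}\label{disjoint}
Let $Z,Z'\subset A$ be disjoint irreducible closed subvarieties. Then there is an abelian subvariety $K\neq A$ such that the projection $p:A\to A/K$ satisfies
$$\dim p(Z)+\dim p(Z')<\dim A/K .$$
\end{lem}

\begin{proof}
The irreducible closed subvariety $W:=Z-Z'$ does not contain $0$, so $W\neq A$. Let $K$ be the identity component of its stabilizer. Then $K\neq A$, and $p(W)=p(Z)-p(Z')$ is a proper subvariety of $A/K$ with finite stabilizer. Passing to $A/K$, it suffices to prove the following assertion: {\em if $W=Z-Z'$ has finite stabilizer, then the difference map $\delta:Z\times Z'\to W$ is generically finite.}

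Assume that it is not. Take a general smooth point $w\in W$ and a component of $\delta^{-1}(w)$. Its projection $C$ to the first factor is an irreducible subvariety of $Z$ of positive dimension. Since $w$ is general, a general point $z\in C$ is a smooth point of $Z$. From $Z-(z-w)\subset W$ we get
\begin{equation}\label{tangent}
T_zC\subset T_zZ\subset T_wW\qquad\text{for general } z\in C .
\end{equation}

For $j$ large, the sum of $j$ copies of $C-C$ is a nonzero abelian subvariety $K_w$. The corresponding map $(C\times C)^j\to K_w$ is submersive at a general point. Hence $\Lie K_w$ is spanned by tangent spaces to $C$ at general points, and \eqref{tangent} gives $\Lie K_w\subset T_wW$.

Thus a dense open subset of the smooth locus $W_{\rm reg}$ is covered by the countably many Zariski closed subsets
$$\{w\in W_{\rm reg}\ |\ \Lie K'\subset T_wW\},$$
where $K'$ runs over the nonzero abelian subvarieties. One of them must be all of $W_{\rm reg}$. The constant vector fields in $\Lie K'$ are then tangent to $W_{\rm reg}$. Since $W$ is irreducible, it is invariant under all small translations in $K'$, hence under $K'$. This contradicts the finiteness of the stabilizer.
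\end{proof}

Fix now a vector space $V$ of dimension $N$, an integer $0<k<N$, and a morphism
$$\fie:A\to Gr(k,V),\qquad x\mapsto S_x .$$
Let $S_x^\perp\subset V^\vee$ be the annihilator of $S_x$.

\begin{df}
For an irreducible closed subvariety $Y\subset A$ consider the irreducible projective varieties
$$\Sigma(Y):=\bigcup_{x\in Y}\PP(S_x)\subset\PP(V),\qquad
\Sigma^\vee(Y):=\bigcup_{x\in Y}\PP(S_x^\perp)\subset\PP(V^\vee),$$
and set
$$a(Y):=\dim\Sigma(Y)-(k-1),\qquad b(Y):=\dim\Sigma^\vee(Y)-(N-k-1).$$
If $K$ is an abelian subvariety, $a_K$ and $b_K$ denote the values of $a$ and $b$ on a general coset $x+K$.
\end{df}

Observe that $a_K=b_K=0$ for $K=0$, and that
\begin{equation}\label{trivial}
a_A\leq N-k,\qquad b_A\leq k .
\end{equation}
Equality holds in the first inequality only if $\Sigma(A)=\PP(V)$, and in the second only if $\Sigma^\vee(A)=\PP(V^\vee)$.

For $[v]\in\Sigma(A)$ and $[\la]\in\Sigma^\vee(A)$ we have the nonempty closed subsets
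$$Z_v:=\{x\in A\ |\ v\in S_x\},\qquad Z'_\la:=\{x\in A\ |\ \la\in S_x^\perp\}.$$

\begin{lem}\label{split}
Let $K\subset A$ be an abelian subvariety, and let $p:A\to A/K$ be the projection. For $[v]$ in a dense Zariski open subset of $\Sigma(A)$, every irreducible component $Z$ of $Z_v$ satisfies
$$\dim p(Z)\geq\dim A/K-(a_A-a_K).$$
Likewise, for $[\la]$ in a dense Zariski open subset of $\Sigma^\vee(A)$, every irreducible component $Z'$ of $Z'_\la$ satisfies
$$\dim p(Z')\geq\dim A/K-(b_A-b_K).$$
\end{lem}

\begin{proof}
Write $\Sigma:=\Sigma(A)$. The incidence variety
$$I:=\{(x,[v])\in A\times\Sigma\ |\ v\in S_x\}$$
is a projective bundle over $A$, hence is irreducible. Let $I_K$ be its image in $(A/K)\times\Sigma$, and let $\psi:I\to I_K$ be the natural map. The fibre of $I_K$ over $p(x)$ is $\Sigma(x+K)$. Therefore
$$\dim I_K=\dim A/K+k-1+a_K,\qquad \dim\Sigma=k-1+a_A .$$

Over a dense open subset $U\subset I_K$ the fibres of $\psi$ have dimension $e:=\dim I-\dim I_K$. The complement $I'$ of $\psi^{-1}(U)$ is a proper closed subset of $I$. For general $[v]$, the fibre $Z_v$ of $I\to\Sigma$ has pure dimension $\dim I-\dim\Sigma$, while the fibre of $I'\to\Sigma$ is empty or has smaller dimension. Hence every component $Z$ of $Z_v$ meets $\psi^{-1}(U)$.

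On $Z$ the map $\psi$ has the same fibres as $p$. So the general fibre of $p|_Z$ has dimension at most $e$, and
$$\dim p(Z)\geq\dim I-\dim\Sigma-e=\dim I_K-\dim\Sigma=\dim A/K-(a_A-a_K).$$
The second assertion is the first one for the morphism $x\mapsto S_x^\perp$.
\end{proof}

We can now prove the basic estimate.

\begin{prop}\label{basic}
If $\fie$ is finite and $\dim A>0$, then
$$\dim A\leq a_A+b_A-1 .$$
\end{prop}

\begin{proof}
We use induction on $\dim A$.

Since $\fie$ is not constant, there are $x,y\in A$ with $S_x\not\subset S_y$. Hence the condition $\la(v)\neq0$ defines a nonempty open subset of the irreducible variety $\Sigma(A)\times\Sigma^\vee(A)$. A countable intersection of dense Zariski open subsets of a complex variety is nonempty. We may therefore choose $v$ and $\la$ with $\la(v)\neq0$ such that Lemma \ref{split} applies to them for all $K$ simultaneously.

Let $Z$ be a component of $Z_v$ and $Z'$ a component of $Z'_\la$. They are disjoint, because $v\in S_x$ and $\la\in S_x^\perp$ would imply $\la(v)=0$. Let $K\neq A$ be the abelian subvariety given by Lemma \ref{disjoint}. By Lemma \ref{split},
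$$2\dim A/K-(a_A-a_K)-(b_A-b_K)<\dim A/K,$$
that is,
\begin{equation}\label{quotient}
\dim A/K\leq(a_A-a_K)+(b_A-b_K)-1 .
\end{equation}

If $K=0$, this is the assertion. If $K\neq0$, we apply the induction hypothesis to the restriction of $\fie$ to a general coset of $K$, which is again finite. We get $\dim K\leq a_K+b_K-1$. Adding this to \eqref{quotient} gives $\dim A\leq a_A+b_A-2$.
\end{proof}

For the examples, fix an elliptic curve $E$. There is a finite surjective morphism
\begin{equation}\label{cover}
E^j\to(\PP^1)^j\to{\rm Sym}^j\,\PP^1=\PP^j .
\end{equation}
Hence every product of projective spaces is the image of a power of $E$ under a finite morphism.

\begin{teo}\label{grass}
Let $0<k<N$. The image of a holomorphic map from a compact complex torus to $Gr(k,N)$ has dimension at most $N-1$. This bound is attained for all $k$ and $N$.
\end{teo}

\begin{proof}
The bound follows from Lemma \ref{reduction}, Proposition \ref{basic} and \eqref{trivial}.

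To see that it is attained, let $P_j$ be the space of binary forms of degree $j$, so that $\dim P_{N-1}=N$. Consider the morphism
$$\PP(P_{N-k-1})\times\PP(P_k^\vee)\to Gr(k,P_{N-1}),\qquad([g],[\mu])\mapsto g\cdot\ker\mu .$$
The tautological subbundle pulls back to $\hol(-1)\boxtimes\mathcal H$, where $\mathcal H$ is the kernel of the evaluation map $P_k\otimes\hol\to\hol(1)$. So the Pl\"ucker bundle pulls back to the ample bundle $\hol(k,1)$, and the morphism is finite. Its source has dimension $N-1$, and we conclude by \eqref{cover}.
\end{proof}

\begin{teo}\label{variation}
Let $Y$ be a compact complex torus. A non constant holomorphic map $\fie:Y\to\sD_d$ has rank at most $2d-3$. In particular this holds for the period map of a family of $d$-dimensional tori over $Y$ with trivial monodromy.
\end{teo}

\begin{proof}
By Lemma \ref{reduction} we may assume that $Y=A$ is an abelian variety and that $\fie$ is finite. Here $N=2d$ and $k=d$.

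A real vector in $S_x$ lies in $S_x\cap\bar S_x=0$. A real linear form vanishing on $S_x$ vanishes on $S_x\oplus\bar S_x=\La\otimes\C$. Hence neither $\Sigma(A)$ nor $\Sigma^\vee(A)$ contains a real point, and both inequalities in \eqref{trivial} are strict. So $a_A,b_A\leq d-1$, and Proposition \ref{basic} gives $\dim A\leq2d-3$.
\end{proof}

\section{On the values of the twistor rank}

We first construct large abelian varieties in $Z_m$. All nondegenerate complex quadratic spaces of dimension $2m$ are isomorphic, so we are free to choose a convenient model.

\begin{lem}\label{curve}
For each $m\geq2$ there is a morphism $\PP^1\to Z_m$ under which the tautological subbundle pulls back to $\hol(-2)^{\oplus m}$.
\end{lem}

\begin{proof}
By taking orthogonal direct sums, it suffices to treat $m=2$ and $m=3$.

For $m=2$ endow $\C^2\otimes\C^2$ with the tensor product of the two determinant forms, which is symmetric and nondegenerate. The isotropic planes $x\otimes\C^2$, for $[x]\in\PP^1$, form a subbundle isomorphic to $\hol(-1)^{\oplus2}$. We pull it back by a double cover $\PP^1\to\PP^1$.

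For $m=3$ let $W:=H^0(\PP^1,\hol(3))^\vee$, and endow $\bigwedge^2W$ with the form given by the wedge product. The kernel of the evaluation map $W^\vee\otimes\hol\to\hol(3)$ consists of the cubics vanishing at the given point, and is isomorphic to $\hol(-1)^{\oplus3}$. Dualizing, we get an exact sequence
$$0\to L\to W\otimes\hol\to\hol(1)^{\oplus3}\to0,\qquad L\cong\hol(-3).$$
The subbundle $L\wedge W\subset\bigwedge^2W\otimes\hol$ is isotropic, and it is isomorphic to $L\otimes\hol(1)^{\oplus3}\cong\hol(-2)^{\oplus3}$.
\end{proof}

\begin{prop}\label{examples}
For each $m\geq3$ there is a finite morphism $\PP^1\times\PP^{m-1}\to Z_m$. Hence there is a finite morphism $E^r\to Z_m$ for all $1\leq r\leq m$.
\end{prop}

\begin{proof}
Let $S\cong\hol(-2)^{\oplus m}$ be the isotropic subbundle of Lemma \ref{curve}. The bundle of hyperplanes in the fibres of $S$ is $P:=\PP^1\times\PP^{m-1}$. On $P$ we have the tautological hyperplane subbundle $\mathcal H\subset S$, with quotient
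$$M:=S/\mathcal H\cong\hol(-2,1).$$

Let $\mathcal H'$ be the orthogonal of $\mathcal H$ for the quadratic form. Then $\mathcal H'/\mathcal H$ is a nondegenerate quadratic bundle of rank two, and $M$ is an isotropic line subbundle of it. The second isotropic line in each fibre defines a line subbundle $M'$. Indeed, if $e$ is a local generator of $M$ and $f$ is a local section with $(e,f)=1$, then $M'$ is generated by $f-\frac12(f,f)e$. The form identifies $M'$ with $M^\vee$.

The inverse image $S'\subset\mathcal H'$ of $M'$ is an isotropic subbundle of rank $m$. After a reflection, if necessary, it defines a morphism $P\to Z_m$. We have
$$\det S'\cong\det\mathcal H\otimes M^\vee\cong\det S\otimes M^{-2}\cong\hol(4-2m,-2).$$
So the Pl\"ucker bundle pulls back to $\hol(2m-4,2)$, which is ample for $m\geq3$, and the morphism is finite. The last assertion follows from \eqref{cover}, by restricting to $E^r\subset E^m$.
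\end{proof}

\begin{teo}\label{main}
Let $X$ be a compact Hermitian manifold of dimension $n\geq3$ with flat Levi-Civita connection. Then its twistor rank $r$ satisfies $r\leq 2n/3-1$.

Conversely, for $n\geq5$ every integer $r$ with $1\leq r\leq n/2$ is the twistor rank of an orthogonal complex structure on some flat torus of real dimension $2n$.
\end{teo}

\begin{proof}
We may assume $r>0$. Theorem \ref{wyz} gives an abelian variety $B$ and a holomorphic map $B\to Z_{n-r}$ of rank $r$. By \eqref{inclusion} we can apply Theorem \ref{variation} with $d=n-r$. We get $r\leq2(n-r)-3$, that is, $3r\leq2n-3$.

Conversely, let $n\geq5$ and $1\leq r\leq n/2$. Then $m:=n-r$ satisfies $m\geq3$ and $m\geq r$. Proposition \ref{examples} gives a finite morphism $E^r\to Z_m$, and we apply the second part of Theorem \ref{wyz}.
\end{proof}

\begin{oss}
In the notation of Theorem \ref{wyz}, the complex structure is invariant under the translations of the subtorus $F/(\Gamma\cap F)$. By Theorem \ref{main}, this subtorus has real dimension at least $2n/3+2$.
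\end{oss}

For a natural subclass the sharp bound of Theorem \ref{grass} gives the complete answer.

\begin{prop}\label{commuting}
Let $n\geq3$. Consider, on flat tori of real dimension $2n$, the non constant orthogonal complex structures which commute with some constant orthogonal complex structure. Their twistor ranks are exactly the integers $r$ with $1\leq r\leq(n-1)/2$.
\end{prop}

\begin{proof}
Let $I$ be the constant structure. We pass to a finite cover and use the notation of Theorem \ref{wyz}. Let $F_1\subset F$ be the sum of the subspaces $\im(J_x-J_y)$, for $x,y\in B$. It is invariant under $I$. For each fixed $x$ it is already spanned by the subspaces $\im(J_x-J_y)$, $y\in B$. The identity
$$J_x(J_x-J_y)=(J_y-J_x)J_y$$
then shows that $F_1$ is invariant under $J_x$. The operators $J_x-J_y$ are skew and have image in $F_1$, so they vanish on $F_1^\perp$. Hence $J_x$ is determined by its restriction to $F_1$.

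Write $F_1\otimes\C=U\oplus\bar U$ for the decomposition into eigenspaces of $I$. Then $\dim U\leq m$, and the scalar product identifies $\bar U$ with $U^\vee$. The $(-i)$-eigenspace $S_x$ of $J_x$ on $F_1\otimes\C$ depends holomorphically on $x$. Since it is $I$-invariant, it splits as
$$S_x=(S_x\cap U)\oplus(S_x\cap\bar U).$$
The dimensions of the two summands are upper semicontinuous and have constant sum, so they are constant. Since $S_x$ is maximal isotropic, the second summand is the annihilator of the first.

Thus $x\mapsto S_x\cap U$ is a holomorphic map from $B$ to a Grassmannian of $U$, and it determines $J_x$. So it has rank $r$. Theorem \ref{grass} gives $r\leq m-1$, that is, $2r\leq n-1$.

Conversely, let $1\leq r\leq m-1$. Choose a constant orthogonal complex structure $I$ on $F$, with $F\otimes\C=U\oplus\bar U$. Send a line $\ell\subset U$ to the sum of $\ell$ and its annihilator in $\bar U$. For a suitable orientation of $F$ this embeds $\PP^{m-1}$ in $Z_m$, and the structures in the image commute with $I$. Compose with a finite morphism $E^r\to\PP^r\subset\PP^{m-1}$ and apply Theorem \ref{wyz}. The resulting complex structure has twistor rank $r$ and commutes with $J_0\oplus I$.
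\end{proof}

We conclude with the cases which remain open.

\begin{oss}
Rank one occurs for all $n\geq3$, by Lemma \ref{curve} and Theorem \ref{wyz}. Together with Theorem \ref{main}, this shows that for the following values of $n$ the positive twistor ranks are exactly $1,\dots,r_{\max}$:
$$\begin{array}{c|ccccccc}
n&3&4&5&6&7&8&10\\ \hline
r_{\max}&1&1&2&3&3&4&5
\end{array}$$
For fibres of dimension $m$, the inequality of \cite{wyz} allows all $r\leq m(m-1)/2$. We have excluded all those with $r>2m-3$, the first being the pair $(n,r)=(10,6)$ of \cite{wyz}.

We do not know whether an abelian variety of dimension greater than $m$ can have a finite morphism to $Z_m$. The first undecided case is $(n,r)=(9,5)$. It amounts to asking whether an abelian fivefold has a finite morphism to the six dimensional quadric $Z_4$.
\end{oss}

\end{document}
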